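# Linear Fractional Recurrences: Counting the Automorphisms without Invariant Curves

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

We consider the birational maps of the plane
$$f=f_{a,b}:(x,y)\mapsto\Big(y,\frac{y+a}{x+b}\Big).\tag{0.1}$$
Put $q=(-a,0)$ and $p=(-b,-a)$. Let $\mathcal V_n$ be the set of $(a,b)\in\mathbf C^2$ for which the orbit of $q$ first reaches $p$ at time $n$. Bedford and Kim [BK1] showed that for these parameters $f$ lifts to an automorphism of a rational surface $\mathcal X_{a,b}$ of Picard number $n+4$. For $n\ge7$ its entropy is $\log\lambda_n>0$, where $\lambda_n$ is the largest root of
$$\chi_n(t)=t^{n+1}(t^3-t-1)+t^3+t^2-1.$$

The standard constructions of rational surface automorphisms, due to McMullen [M], Diller [D] and Uehara [U], start from an invariant cubic. By a computer elimination, Bedford and Kim [BK2] found twelve maps in $\mathcal V_{11}$ with no invariant curve. This answered a question of Gizatullin, Harbourne and McMullen. Their computations for $n\le25$ also suggested that maps with an invariant curve become rare as $n$ grows. Lesieutre [L] later gave a family of examples without invariant curves, of Picard number 13. We know of no earlier result giving such examples of unbounded Picard number.

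**Theorem A.** *For every $n\ge11$ there is $(a,b)\in\mathcal V_n$ such that the automorphism $f_{a,b}$ has no invariant curve. For $n\ge14$ the parameters may be taken real.*

The range $n\ge 11$ is optimal, since for $7\le n\le10$ every map has an invariant curve [BK2, Proposition B.1]. As in [BK2, §4], the automorphisms of Theorem A are minimal, and their surfaces have no pluri-anticanonical section.

We also determine the order of magnitude of $\#\mathcal V_n$. Let $\delta=1.324717\ldots$ be the real root of $t^3-t-1$.

**Theorem B.** *There is a constant $C_0$ such that*
$$C_0^{-1}\delta^n\le\#\mathcal V_n\le C_0\delta^n\qquad(n\ge7).$$
*For $n\ge14$ the lower bound holds even if we count only real parameters with no invariant curve. The proportion of $\mathcal V_n$ having an invariant curve is $O(n\delta^{-n})$. The union of any infinitely many of the $\mathcal V_n$ is Zariski dense in $\mathbf C^2$.*

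Different parameters give non-conjugate automorphisms (see §5), so this is also a count of conjugacy classes. The last assertion answers, within the family (0.1), the density question for regularizable maps raised in [CDX]. We do not determine whether $\delta^{-n}\#\mathcal V_n$ converges.

In §1 we fix coordinates and state the results we use. The upper bound is proved in §2. In §3 we construct exponentially many real parameters. Theorem A is proved in §4 for $n\ge14$, and in the Appendix for $n=11,12,13$. The proof of Theorem B is completed in §5.

## §1. The Recurrence

Set $c=a-b$ and translate both coordinates by $a$. Then $f$ becomes $(z_{k-1},z_k)\mapsto(z_k,z_{k+1})$, where
$$(z_{k+1}-a)(z_{k-1}-c)=z_k,\qquad q=(0,a),\quad p=(c,0).\tag{1.1}$$
We often write the parameter as $s=(a,c)$.

As in [BK2, §8], orbits are taken in the blowup $\mathcal Y$ of $\mathbf P^2$ at $[0:1:0]$ and $[0:0:1]$. Thus $z_k=\infty$ is allowed. On $\mathcal Y$, the map $f$ is regular off $p$ and $f^{-1}$ is regular off $q$, jointly in the point and the parameter. Exchanging the two coordinates conjugates $f^{-1}$ to the map with parameter $(c,a)$. Hence $\mathcal V_n$ is symmetric under $a\leftrightarrow c$.

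Put $\alpha=a-a/c$ and $\beta=c-c/a$. Two consecutive instances of (1.1) give
$$c\,(z_{k+1}-c)(z_{k+3}-\alpha)=a\,(z_{k+2}-a)(z_k-\beta).\tag{1.2}$$

We use the following classification.

**Theorem 1.1** ([BK2, Theorems 1.2, 2.1, 3.1 and Corollary 3.4]). *Let $n\ge11$ and $(a,b)\in\mathcal V_n$. If $f$ has an invariant curve, then $(a,b)=\varphi_j(t)$, where $j\in\{1,2,3\}$ divides $n$, $t$ is a Galois conjugate of $\lambda_n$, and*
$$\varphi_1=\Big(\frac{t-t^3-t^4}{(1+t)^2},\frac{1-t^5}{t^2+t^3}\Big),\quad \varphi_2=\Big(\frac{t+t^2+t^3}{(1+t)^2},\frac{t^3-1}{t+t^2}\Big),\quad \varphi_3=\Big(1+t,\,t-\frac1t\Big).$$
*Such a $t$ either equals $\lambda_n^{\pm1}$ or has modulus one.*

We also need a variant of the Poincaré–Miranda theorem.

**Lemma 1.2.** *Let $F_1,\dots,F_m$ be continuous real functions of $(t_1,\dots,t_m)\in[-1,1]^m$, and let $r\le m$. For $i\le r$, assume that $t_iF_i\le0$ on the faces $t_i=\pm1$. For $i>r$, assume that $t_iF_i<0$ at those points of the faces $t_i=\pm1$ where $F_1=\dots=F_r=0$. Then the $F_i$ have a common zero.*

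*Proof.* The case $r=m$ is the Poincaré–Miranda theorem [Mi]. In general, replace each $F_i$ with $i>r$ by $F_i-Tt_i\sum_{j\le r}|F_j|$. By compactness, for large $T$ we are in the first case. ∎

## §2. Finiteness and the Upper Bound

**Theorem 2.1.** *If $n\ge7$, then $\mathcal V_n$ is finite.*

*Proof.* Otherwise the constructible set $\mathcal V_n$ contains a Zariski open subset of an irreducible curve $\gamma$. If $a=0$, then $q$ is fixed or equal to $p$. So $a\not\equiv0$ on $\gamma$, and by symmetry $c\not\equiv0$.

We work over the field $\mathbf C(\gamma)$. Let $z_k$ be the solution of (1.1) that starts with $z_0=0$, $z_1=a$. Let $y_k$ be the same sequence with $a$ and $c$ exchanged. Then $y_n=a$ and $z_{n+1}=y_{n+1}=0$.

We claim that no place of $\mathbf C(\gamma)$ has $|c|<|a|$. Suppose that one does. If $|a|\ge1$, then induction gives $|y_k|\le|c|$ for all $k$, which contradicts $y_n=a$. So $|c|<|a|<1$.

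Write $X\sim Y$ if $|X/Y-1|<1$. Suppose that $U=z_k-c$, $V=z_{k+1}-c$ and $z_{k+1}$ all have absolute value in $[|a|,1)$. Then
$$z_{k+2}\sim z_{k+1}/U,\quad z_{k+3}\sim z_{k+2}/V,\quad z_{k+4}\sim1/V,\quad z_{k+5}\sim U/z_{k+1}.$$
These four terms have absolute value greater than $|a|$, and
$$z_{k+6}-a\sim UV/z_{k+1},\qquad z_{k+7}-a\sim z_{k+6}z_{k+1}/U.\tag{2.1}$$
The same formulas hold for $y_k$, with $a$ and $c$ exchanged in $U$, $V$ and (2.1). Put $\sigma=c/a^2$. The sequence $z_k$ begins with
$$z_2\sim-a/c,\quad z_3\sim-1/c,\quad z_4\sim1/a,\quad z_5-a\sim-\sigma a,\quad z_6\sim a.$$
If $|\sigma|\le1$, let $\sigma_0\in\mathbf C$ be its residue. We apply (2.1) inductively in three cases.

*Case 1: $|\sigma|>1$.* Then $z_{6j-1}\sim-\sigma a$ and $z_{6j}\sim ja$ for all $j\ge1$.

*Case 2: $|\sigma|\le1$ and $\sigma_0\notin[1,\infty)$.* Then
$$z_{6j-1}\sim(j-\sigma_0)a,\qquad z_{6j}\sim z_{6j-1}\sum_{i=1}^j\frac1{i-\sigma_0}.$$
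The sum is never zero. Its terms are positive if $\sigma_0$ is real, and otherwise their imaginary parts have the same sign.

*Case 3: $|\sigma|\le1$ and $\sigma_0\in[1,\infty)$.* We start from $y_1=c$ and $y_2\sim-\sigma_0a$. For $j\ge1$ we get $y_{6j+1}\sim-\mu_ja$ and $y_{6j+2}\sim-(j+\sigma_0)a$, where
$$\mu_0=0,\qquad \mu_{j+1}=(\mu_j+1)\frac{j+1+\sigma_0}{j+\sigma_0}>0.$$

In each case one of the two sequences never returns to $0$. This proves the claim.

Thus $c/a$ has no zeros on the smooth projective model of $\gamma$, so it is constant. If $c\ne a$, then $|a|=|b|=|c|>1$ at the place at infinity. Induction gives $|z_k-a|\le1$ for $k\ge1$, which contradicts $z_{n+1}=0$. If $c=a$, the sequence is $0,a,a-1,\infty,\infty,a-1,a,0$, so $n=6$. ∎

**Theorem 2.2.** *We have $\#\mathcal V_n=O(\delta^n)$ for $n\ge7$. A fixed algebraic curve contains $O(\delta^{n/2})$ points of $\mathcal V_n$.*

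*Proof.* We first bound the degree of $z_k$ as a function of $(a,c)$. We factor it according to its singularity pattern, as is customary for such recurrences (cf. [H]). Put $\pi_0=0$ and $\tau_k=1$ for $k<0$. For $k\ge0$ define
$$\tau_k=\pi_k-c\,\tau_{k-2}\tau_{k-3},\qquad \pi_{k+1}=\pi_k\tau_{k-4}+a\,\tau_{k-1}\tau_{k-2}.$$
By (1.1), $z_k=\pi_k/(\tau_{k-2}\tau_{k-3})$. Since $\delta^3=\delta+1$ and $\delta^5=\delta^4+1$, induction shows that $\pi_k$ and $\tau_k$ have degree at most $\delta^{k+4}-1$. By symmetry the same bound applies to the backward orbit of $p$.

Let $j=\lfloor n/2\rfloor$. Near $s_0\in\mathcal V_n$, the maps $s\mapsto f^jq$ and $s\mapsto f^{j-n}p$ into $\mathcal Y$ are regular, and $\mathcal V_n$ is the set where they agree. Cover $\mathcal Y$ by finitely many Zariski charts isomorphic to $\mathbf C^2$. In a suitable chart, $s_0$ is a common zero of two rational functions of degree $O(\delta^{n/2})$, both regular at $s_0$. By Theorem 2.1 it is an isolated common zero of their reduced numerators. Bézout's theorem gives the first assertion.

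An irreducible curve through $s_0$ cannot lie in the zero sets of both numerators. So Bézout's theorem gives the second assertion too. ∎

## §3. Real Parameters

In this section we prove the following.

**Theorem 3.1.** *There is $C_1>0$ such that $\#(\mathcal V_n\cap\mathbf R^2)\ge C_1\delta^n$ for all large $n$.*

We build real orbits from three kinds of blocks, in the manner of covering relations [ZG]. We then use the two parameters to make the orbit begin at $q$ and end at $p$. This transfer to parameter space is modelled on what happens at a Misiurewicz point [T].

We work near $s_*=(\delta^3,\delta^2)$, which is the limit of the real parameters $\varphi_3(\lambda_n)$ studied in [BK2, §6]. At $s_*$ we have
$$a=2.3247\ldots,\quad c=1.7548\ldots,\quad bc=1,\quad a-1=a/c=\delta,\quad a+c=ac,\quad\alpha=\beta=1.$$
Put $\xi=\alpha-\beta$ and $\eta=c-\beta/b$. Up to nonvanishing factors these are $ac-a-c$ and $ab-a+1$, so they are local coordinates centered at $s_*$. By (1.1), an orbit arriving at $p$ ends with the terms $\eta,\beta,c,0$.

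For small $\omega>0$, consider the closed arcs
$$K=\mathbf{RP}^1-(\omega,\delta^2-4\omega),\qquad K_1=\mathbf{RP}^1-(\omega,2.3).$$
A *block* is a string of consecutive terms, numbered from $z_0$. It is determined through (1.1) by an *input* $u=z_{-1}$ and a variable $v$. Its last term is its *output*. The equation $F=0$ in the table says that the next block may start with the term $x$.

| type | terms | $u$ in | $v$ | $x$ in | $F$ |
|---|---|---|---|---|---|
| $\mathsf L$ | $z_0,z_1,z_2$ | $K_1$ | $z_0\in[0,3/2]$ | $[-2,3/2]$ | $z_2-(x-a)(z_1-c)$ |
| $\mathsf S$ | $z_0,z_1$ | $K$ | $z_2\in[-1,1.3]$ | $[-1,1.3]$ | $x-z_2$ |
| $\mathsf M$ | $z_0,\dots,z_4$ | $K$ | $z_2\in[1/2,5/3]$ | $[-1,3/2]$ | $z_5-x$ |

For $\mathsf L$ we have $z_1=a+v/(u-c)$ and $z_2=a-z_1/(c-v)$. For $\mathsf S$ and $\mathsf M$, with $\rho=a-v$, we have
$$z_0=c-\frac{a(u-c)+c}{\rho(u-c)+1},\qquad z_1=\rho(c-z_0).\tag{3.1}$$
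The expressions (3.1) have no pole on $K$, so they are monotone along $K$.

**Lemma 3.2.** *If $\omega$ is small, and $s$ is then close enough to $s_*$, the following hold for $u,v,x$ as in the table.*

1. *$F\ge0$ at the left endpoint of the interval for $v$, and $F\le0$ at the right endpoint.*
2. *For $\mathsf L$ with $F=0$ we have $-20<z_2\le\omega$. If also $-20\le u\le\omega$, then $u=\eta+\Theta z_2$ with $\Theta>1$.*
3. *For $\mathsf M$, the term $z_5$ is finite, $z_3\ne c$, and $z_4\notin[1/2,2.3]$. If $F=0$, then $z_4\notin[-0.4,2.3]$. If $z_5=-1$, then $z_4\notin[-1.6,2.3]$. If $u\le\omega$, then $z_1>1.7$.*
4. *For $\mathsf S$ and $\mathsf M$ we have $z_0<1.3$. If $F=0$, then $z_0>-2$, and $z_0>-1$ unless $-1.6<u\le\omega$.*
5. *Suppose the variable $v$ of an $\mathsf S$ block equals the first term of some $\mathsf S$ or $\mathsf M$ block with input $\delta^2-4\omega$. Then the former block has $z_1>\delta^2-4\omega$.*

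*Proof.* For (1)–(4) we compute at $s=s_*$ and $\omega=0$. Strict inequalities then persist by compactness. Assertion (1) is clear for $\mathsf S$.

*Type $\mathsf L$.* At $v=0$ we have $F=1+(a-x)b>0$. We always have $1.46<z_1<5.08$, and so $z_2>-20$. At $v=3/2$,
$$F=a-\frac c{c-3/2}+\Big(a-x-\frac1{c-3/2}\Big)(z_1-c)<-4.5+1.4<0.$$

Now let $F=0$, and put $w=z_2=(a-x)(c-z_1)$. Suppose $w>0$. Then $z_1<c$, which forces $u\le0$ and $v>1$. Hence $z_1/(c-v)\ge(a-v/c)/(c-v)>a$, which says that $w<0$. So in fact $w\le0$, and equality forces $u=0$.

Solving backward gives
$$z_1=c-\frac w{a-x},\qquad z_0=c-\frac{z_1}{a-w},\qquad u=c-\frac{z_0}{a-z_1}.$$
Thus $u=\eta+\Theta w$ for a rational function $\Theta$ of $(w,x,s)$, which is regular where $w\ne a$ and $z_1\ne a$. At $s_*$,
$$\Theta=1+\frac{1-w}{(a-w)(a-z_1)}\Big(\frac{ac-1-w}{a-x}-b\Big).$$
For $-20\le u\le0$ we have $a-z_1>0$. Since $(ac-1)/(a+2)>b$, it follows that $\Theta>1$.

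After perturbation, therefore, $\Theta\ge\Theta_0>1$ for $u\in[-20,\omega]$, and $w<0$ for all other $u$. This gives (2) once $|\eta|\le(\Theta_0-1)\omega$.

*Type $\mathsf M$.* By (3.1), $z_1$ lies between $c\rho$ and $a\rho/(c\rho-1)$. The latter number exceeds $c$ because $v>0$. If $u\le0$, then $z_1$ lies between this number and $a$, so $z_1>c$.

Put $h=z_1-c$, so that $h\ge\min(0,c(\delta-v))$. By (1.2),
$$z_5=1+\delta\,\frac{1-v}{c-v}\,R,\qquad R=\frac{z_3}{z_3-c}=\frac{ah+v}{bh+v}.\tag{3.2}$$
Here $bh+v>0$, and $R$ increases with $h$. At $v=1/2$ we have $R\ge1$, so $z_5>1.52$. At $v=5/3$ we have $R\ge(ac-1)(c-v)/\delta$, so $z_5\le1-\frac23(ac-1)<-1.05$. This proves (1).

If $h>0$, then $z_3>a$ and $z_4<a-a/(c-\frac12)<\frac12$. If $h=0$, then $z_4=\infty$. If $h<0$, then $ah+v\ge(ac-1)(c-v)>0$, so $z_3<0$ and $z_4>a$.

When $h>0$ and $z_5\le3/2$, we also have $z_4=(z_5-a)(z_3-c)<-(a-z_5)b$. This is less than $-0.46$, and less than $-1.89$ if $z_5=-1$. This proves (3).

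*Assertion (4).* By (3.1), $z_0$ lies between $0$ and $c-a/(c\rho-1)$. Since $\rho\le a+1$, we get $z_0<1.28$.

Suppose $F=0$ and $z_0\le-1$. We claim that $v<1.37$. This is clear for $\mathsf S$. For $\mathsf M$ we have $h\ge(a-v)(c+1)-c>0$, and there are two ranges to exclude.

- If $1.37\le v\le1.46$, then $R>1.6$ and $\delta(v-1)/(c-v)>1.27$.
- If $v\ge1.46$, then $R>1$ and $\delta(v-1)/(c-v)>2.06$.

In both ranges (3.2) gives $z_5<-1$, contrary to $F=0$. This proves the claim.

Now $z_1>(a-1.37)(c-z_0)$. Also $z_1=a+\ell|z_0|$, where $\ell=1/(c-u)<0.6$. Hence
$$(0.954-\ell)|z_0|<0.65.$$
It follows that $|z_0|<1.9$ and $\ell>0.3$. The last inequality gives $-1.6<u\le0$.

*Assertion (5).* Here we take $s=s_*$ and $\omega>0$. By (3.1),
$$v=-4\omega(c\rho'-a)+O(\omega^2)$$
for some $0<\rho'\le a+1$. Thus $v=O(\omega)$ and $v\ge-8c\omega+O(\omega^2)$. For such $v$, the minimum of $z_1$ on $K$ occurs at $u=\omega$. There (3.1) gives
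$$z_1-c=\frac{bv-\omega}a+O(\omega^2)\ge-\frac{9\omega}a+O(\omega^2)>-4\omega.$$
For fixed small $\omega$, this persists near $s_*$. ∎

We now fix $\omega$. A word in $\mathsf L,\mathsf S,\mathsf M$ is *admissible* if it does not contain $\mathsf{SL}$. Its *length* is the total number of terms in its blocks.

Take an admissible word of length $n$, with $r$ letters, that begins and ends with $\mathsf L$. Given $s$ and variables $v_1,\dots,v_r$, let the first block have input $a$. Let each later input be the previous output $z$, truncated as follows:

- after $\mathsf L$, replace $z$ by $\min(z,\omega)$;
- after $\mathsf S$, replace $z$ by $\max(z,\delta^2-4\omega)$;
- after $\mathsf M$, replace $z$ by $\omega$ if $\omega<z<1/2$.

Let $x_i$ be the first term of block $i+1$, truncated to the interval for $x$ in block $i$. Put $x_r=1$. This defines functions $F_1,\dots,F_r$ of $(s,v_1,\dots,v_r)$. They are continuous, by Lemma 3.2(3).

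**Lemma 3.3.** *If $F_1=\dots=F_r=0$, then none of the truncations has any effect.*

*Proof.* We refer to the parts of Lemma 3.2. The outputs of $\mathsf L$ and $\mathsf M$ are unchanged, by (2) and (3). By (4), $x_i$ is unchanged when block $i$ is $\mathsf L$ or $\mathsf S$.

If block $i$ is $\mathsf M$ and $x_i$ were changed, the next block would start below $-1$, and we would have $z_5=x_i=-1$. This contradicts (3) and (4). Finally, (5) shows that the output of an $\mathsf S$ block is unchanged. ∎

Write the blocks consecutively as $z_2,\dots,z_{n+1}$, after $z_0=0$ and $z_1=a$. We call this sequence a *chain* if all the $F_i$ vanish, $z_2=\alpha$, and $z_{n+1}=0$. In a chain $z_n=c$, because $x_r\ne a$.

A chain gives points $P_0=q,\dots,P_n=p$ of $\mathcal Y$, with coordinates $P_k=(z_k,z_{k+1})$. They satisfy $P_{k+1}=f(P_k)$ whenever $P_k\ne p$. So the parameter lies in $\mathcal V_k$ for some $k\le n$.

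**Lemma 3.4.** *There are integers $j,j'$ and a rectangle $\mathcal R=\{|\xi|\le\xi_0,\ |\eta|\le\eta_0\}$ such that every admissible word $\mathsf L^jW\mathsf L^{j'}$ has a chain with parameter in $\mathcal R$. Further, $\mathcal R\cap\mathcal V_k=\emptyset$ for $k\le3j+5$.*

*Proof.* Fix $\xi_0$ so that Lemma 3.2 holds for $|\xi|,|\eta|\le\xi_0$. Suppose that all the $F_i$ vanish.

In the initial run $\mathsf L^j$ put $d_i=v_i-\alpha$. By (1.2), in the numbering of block $i$,
$$d_i=-\xi-\theta_id_{i+1},\qquad\theta_i=\frac{c(z_1-c)}{a(a-z_2)}.$$
We have $a-z_2=a+(a-x_i)(z_1-c)$ and $z_2\le\omega$, so $-0.01<\theta_i<0.92$. Each map $T\mapsto1-\theta_iT$ therefore sends $[0.05,1.02]$ into itself. It follows that $d_1=-T\xi+O(0.92^j)$ with $T\ge0.05$. Fix $j$ so large that $\xi\,(v_1-\alpha)<0$ when $\xi=\pm\xi_0$.

If $\eta=0$, the backward orbit of $p$ is the cycle $(c,0),(\beta,c),(0,\beta)$, which does not contain $q$. Also, each $\mathcal V_k$ is finite off the line $b=0$, by Theorem 2.1 and, for $k\le6$, by [BK1]. So we may choose $0<\eta_0\le\xi_0$ such that the last assertion holds.

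In the final run, successive outputs satisfy $w_{i+1}=(w_i-\eta)/\Theta_i$, where $\Theta_i>1$ and $-20<w_i\le\omega$. If $\eta=\eta_0$, they decrease by at least $\eta_0$ per step until they become negative, and then they stay negative. The case $\eta=-\eta_0$ is symmetric. Thus for $j'>2+20/\eta_0$ we have $\eta\,z_{n+1}<0$ when $\eta=\pm\eta_0$.

Now apply Lemma 1.2 to $F_1,\dots,F_r$, $v_1-\alpha$ and $z_{n+1}$. ∎

**Lemma 3.5.** *In a chain, the type of each block other than the last is determined by the terms $z_2,z_4,z_6$, numbered from the start of that block.*

*Proof.* By Lemmas 3.2 and 3.3, a block with input $u\le\omega$ has $z_1>1.7$. So the three types satisfy the following mutually exclusive conditions.

- Type $\mathsf L$ has $z_2\le\omega$ and $z_4>1.7$.
- Type $\mathsf M$ has $z_2\ge1/2$. Either $z_4\notin[-1,5/3]$, or else $z_4<0$ and $z_6>1.7$.
- Type $\mathsf S$ has $z_4\in[-1,5/3]$. If $z_4<0$, then the next block is $\mathsf S$, so $z_6\le5/3$. ∎

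*Proof of Theorem 3.1.* We must discard the chains that meet $p$ early. Fix a large $N$, and consider the words $\mathsf L^jW'W''\mathsf L^{j'}$ of length $n$. Here $W'$ is a product of factors $\mathsf M$ and $\mathsf{SM}$, of total length $N$. The word $W''$ is any product of factors $\mathsf L$ and $\mathsf S^i\mathsf M$, $i\ge0$.

The number $h_N$ of choices for $W'$ tends to infinity with $N$. The factors of $W''$ have lengths $3,5,7,\dots$, so these words have generating function $(1-t^2)/(1-t^2-t^3)$. For large $n$ we therefore have at least $C_2h_N\delta^{n-N}$ words, where $C_2>0$ does not depend on $N$. Likewise, there are $O(\delta^m)$ admissible words of length $m$.

Choose a chain for each word. Call the word *bad* if the parameter of its chain lies in $\mathcal V_k$ with $k<n$.

We claim that in this case $k>N$. By Lemma 3.2, $P_k=p$ can occur only when $z_k$ is the second term of an $\mathsf L$ or $\mathsf S$ block. The input of that block is then $z_{k-2}=\eta$. The outputs of $\mathsf S$ and $\mathsf M$ have modulus greater than $0.4$, so the preceding block is $\mathsf L$. Since $k>3j+5$ and $W'$ contains no $\mathsf L$, the claim follows.

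Next, $P_{i-1}=f^{-1}(P_i)$ whenever $P_i\ne q$. So a bad chain has $P_{n-i}=P_{k-i}$ for $0\le i\le k$. By the minimality of $k$, this gives $2k<n$. The parameter thus determines both the first and the last $k+2$ terms of the chain.

There are at most five possible positions for the first block that starts in the final segment. By Lemma 3.5, the parameter and this position determine the word, apart from a middle part of length $n-2k+O(1)$. By Theorem 2.2, the number of bad words is at most
$$\sum_{k>N}\#\mathcal V_k\cdot O(\delta^{n-2k})\le C_3\delta^{n-N},$$
where $C_3$ does not depend on $N$.

Fix $N$ with $C_2h_N\ge2C_3$. Then at least $C_3\delta^{n-N}$ words give real parameters in $\mathcal V_n$. For these words the chain is the orbit of $q$. By Lemma 3.5, their parameters are distinct. ∎

## §4. Proof of Theorem A

Here we take $n\ge14$. The other three cases are in the Appendix. Put $A=-a$, $C=-c$, $B=A-C$ and $w_k=-z_k$. The orbit of $q$ is given by
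$$w_0=0,\quad w_1=A,\quad w_{k+1}=A-\frac{w_k}{w_{k-1}-C}.$$
We use coordinates $(A,\kappa)$ on the region
$$0<A\le3/5,\qquad C=\kappa AB,\quad 0<\kappa\le1.$$
Here $B=A/(1+\kappa A)$, $C\le0.225$ and $C/A\le3/8$.

**Lemma 4.1.** *The function $w_7$ is continuous on this region, and $w_1,\dots,w_6$ do not vanish. Further:*

1. *$w_7>0$ when $A=3/5$.*
2. *Where $w_7\le0$, we have $w_8\ge A$, $w_{10}<0$, $w_{13}<A$, and $w_9,w_{11},w_{12}>A$.*
3. *For small $A$ and all $\kappa$, we have $w_7<0$ and $w_{14}>A$.*

*Proof.* We have $w_2=A+A/C$, and
$$H:=C-w_3=\frac A{BC}\Big(1+C-\frac{CB^2}A\Big),\qquad w_4-C=B+\frac1B-\frac{AB-C}{B(w_2-C)}.$$
Since $w_2-C\ge1/B$, we get $1/B\le w_4-C\le B+1/B$. Hence
$$w_5=A+\frac{w_4}H\ge A+\frac C{A(1+C)}\ge A+C,$$
and
$$0<A-w_6=\frac{w_5}{w_4-C}\le AB+\frac{1+BC}H\le B\Big(A+1.05\,\frac CA\Big)<B.$$
So $C<w_6<A$, and $w_7$ is continuous.

If $A=3/5$, then $A-w_6\ge(A^2-C^2)/(1+B^2)>0.24$, since $C\le0.225$. Thus $w_6<A^2\le A(w_5-C)$, which proves (1).

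Suppose $w_7\le0$. Then $w_8\ge A$ and $w_9=A+w_8/(C-w_7)>A$. Also $C-w_7=w_6/(w_5-C)-B<1$. Therefore $w_{10}<A-1/(C-w_7)<0$. The rest of (2) follows from the recurrence.

As $A\to0$ we have, uniformly in $\kappa$,
$$w_5\sim(1+\kappa)A,\quad w_6\sim A,\quad w_7\sim\frac{-1}{1+\kappa},\quad w_8\sim\frac1{(1+\kappa)A},$$
$$w_9\sim\frac1A,\quad w_{10}\sim-(1+\kappa),\quad w_{11}\sim(2+\kappa)A.$$
Since $w_{12}>A$, we get $w_{13}<0$ for small $A$. Hence $w_{14}>A$. ∎

Now define a truncated backward orbit of $p$ by
$$y_0=0,\quad y_1=C,\quad y_{k+1}=\min\Big(A,\ C+\frac{y_k}{A-y_{k-1}}\Big),$$
where the value is $A$ if the denominator vanishes. The $y_k$ are continuous functions of the parameter, and they are nondecreasing in $k$.

Let $m=n-12\ge2$. On the set $\{w_7\le0\}$ put
$$G_1=w_{14}-y_{m-1},\qquad G_2=w_{13}-y_m.$$
These are continuous by Lemma 4.1(2). If $w_7=0$, then $q$ has period 7, so $w_{14}=0$. We may therefore extend $G_1$ continuously by $-y_{m-1}$ on $\{w_7>0\}$. All zeros of $G_1$ lie in $\{w_7<0\}$. Extend $G_2$ continuously in any way.

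Consider a rectangle $A_0\le A\le3/5$, $\kappa_0\le\kappa\le1$. If $A_0$ is small, Lemma 4.1 gives $G_1>0$ on $A=A_0$ and $G_1<0$ on $A=3/5$.

On $\kappa=1$ we have $y_2=A$, so $G_2<0$ at the zeros of $G_1$. As $\kappa\to0$, both $y_{m-1}$ and $y_m$ tend to $0$, uniformly for $A\ge A_0$. At a zero of $G_1$ we have
$$w_{13}=(w_{12}-C)(A-y_{m-1})\ge B(A-y_{m-1}).$$
So if $\kappa_0$ is small, then $G_2>0$ at the zeros of $G_1$ on $\kappa=\kappa_0$.

By Lemma 1.2, $G_1$ and $G_2$ have a common zero. There $y_m=w_{13}<A$, so none of $y_0,\dots,y_m$ was truncated. The orbit of $q$ therefore continues from $w_{13}$ as $y_m,y_{m-1},\dots,y_1=C,y_0=0$. None of $w_1,\dots,w_n$ vanishes, so $(a,b)\in\mathcal V_n$. Moreover $-3/5\le a<0$ and $b<0$.

Suppose that this map has an invariant curve, and write $(a,b)=\varphi_j(t)$ as in Theorem 1.1. For each $j$ we have $b(1/t)=-b(t)$. So $|t|=1$ would make $b$ purely imaginary, and we must have $t=\lambda_n^{\pm1}$. Now $a<0$ forces $j=1$, and $b<0$ forces $t=\lambda_n$.

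Since $\chi_n(1.3)<0$ for $n\ge14$, we have $t>1.3$. But then $A=(t^4+t^3-t)/(1+t)^2>0.7$, a contradiction. ∎

## §5. Proof of Theorem B

The upper bound is Theorem 2.2. By Theorem 1.1, for $n\ge11$ at most $3(n+4)$ elements of $\mathcal V_n$ have an invariant curve. Together with Theorem 3.1, this gives the lower bounds for large $n$, and also the estimate for the proportion.

The finitely many remaining $n$ are absorbed in $C_0$. Indeed $\mathcal V_n\ne\emptyset$ for $n\ge7$ by [BK2, Corollary 3.4], and §4 supplies a real parameter with no invariant curve for each $n\ge14$.

Finally, a fixed curve contains only $O(\delta^{n/2})$ points of $\mathcal V_n$. So it cannot contain $\mathcal V_n$ when $n$ is large. ∎

**Remark.** Let $n\ge7$. A fixed point in $\mathcal X_{a,b}$ cannot lie at infinity or on a blowup fiber, since it would then lie on two disjoint fibers. At a fixed point $(z,z)$, the differential has trace $1/(z-c)$ and determinant $1-b/(z-c)$. These determine $b$ and $z-c$, and then (1.1) determines $c$. Thus distinct parameters give automorphisms that are not biholomorphically conjugate.

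## Appendix. The Cases $n=11,12,13$

We solve the equations for $\mathcal V_n$ over a finite field of characteristic $\ell$. In each solution the Jacobian is nonzero, and $z_k\ne c$ for $k<n$. Hensel's lemma lifts the solution to an unramified extension of $\mathbf Q_\ell$. An isomorphism $\overline{\mathbf Q}_\ell\cong\mathbf C$ then gives a point of $\mathcal V_n$. Derivatives are computed from
$$(z_{k+1}'-a')(z_{k-1}-c)+(z_{k+1}-a)(z_{k-1}'-c')=z_k'.$$

Suppose that the lifted map has an invariant curve. By Theorem 1.1, there is a root $t$ of $\chi_n$ such that, according as $j=1,2$ or $3$,
$$t^2(1+t)^2(a+c)+g(t)=0,\qquad a=t^2c,\qquad\text{or}\qquad ac=a+c.\tag{A.1}$$
Here $g(t)=t^6+t^5-2t^3+t+1$. Since $t$ is an algebraic integer, it suffices to contradict (A.1) in characteristic $\ell$. For $n=11$ and $n=13$, only $j=1$ can occur.

**The case $n=11$.** In $\mathbf F_{31}$ take $(a,c)=(4,-4)$. The sequence $z_0,\dots,z_{12}$ is
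$$0,\ 4,\ 5,\ 24,\ 17,\ 19,\ 30,\ 8,\ 17,\ 8,\ 28,\ 27,\ 0.$$
The gradients of $z_{11}-c$ and $z_{12}$ with respect to $(a,c)$ are $(28,19)$ and $(28,24)$, which are independent. Equation (A.1) gives $g(t)=0$. But the resultant of $g$ and $\chi_{11}$ is $\pm2\cdot10^4$, which is prime to 31.

**The case $n=12$.** In $\mathbf F_{61}$ take $(a,c)=(17,-17)$. The sequence $z_0,\dots,z_{13}$ is
$$0,\ 17,\ 18,\ 57,\ 50,\ 49,\ 15,\ 20,\ 10,\ 42,\ 5,\ 45,\ 44,\ 0.$$
The gradients of $z_{12}-c$ and $z_{13}$ are $(6,2)$ and $(60,26)$, which are independent.

The resultant of $g$ and $\chi_{12}$ is $\pm4\cdot97^2$, which excludes $j=1$. If $j=2$, then $t^2=-1$ and $\chi_{12}(t)=-2t\ne0$. Finally $ac\ne0=a+c$, which excludes $j=3$.

**The case $n=13$.** Write $\mathbf F_{7^4}=\mathbf F_7(i,b)$, where $i^2=-1$ and $b^2=3+i$. Take $a=4+4b$ and $c=4-4b$, so that $a-c=b$ and $a+c=1$. Then
$$z_2=(3+i)+(2+i)b,\qquad z_3=(6+i)+5b,\qquad z_4=1+(1+i)b,$$
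$$z_5=5+(1+2i)b,\qquad z_6=(3+5i)+(5+5i)b,\qquad z_7=3.$$
The backward orbit of $p$ consists of the terms $z_k(c,a)$, which are obtained from these by $b\mapsto-b$. The two half-orbits join into a solution of (1.1) when
$$G_1=z_7(a,c)-z_7(c,a),\qquad G_2=\big(z_6(a,c)-c\big)\big(z_6(c,a)-a\big)-z_7(a,c)$$
both vanish, as they do here. With $\partial_\pm=\partial_a\pm\partial_c$ we find
$$\partial_+z_6=(3+4i)+(5+6i)b,\qquad\partial_-z_6=(2+4i)+b,$$
$$\partial_+z_7=(2+5i)+(2+2i)b,\qquad\partial_-z_7=5+4b.$$
Therefore
$$\det\begin{pmatrix}\partial_+G_1&\partial_-G_1\\ \partial_+G_2&\partial_-G_2\end{pmatrix}=\det\begin{pmatrix}(4+4i)b&3\\1+(5+5i)b&2+(1+6i)b\end{pmatrix}=i\ne0.$$

Equation (A.1) now reads $(t^4+1)(t^2+t+1)=0$. Modulo these two factors, $\chi_{13}$ reduces to $2t^3+2t^2+t-1$ and to $t^2-1$. These have norms 2 and 3, so there is no common root in characteristic 7. This completes the proof of Theorem A. ∎

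## References

[BK1] E. Bedford and K. Kim, Periodicities in linear fractional recurrences: degree growth of birational surface maps, Michigan Math. J. 54 (2006), 647–670.

[BK2] E. Bedford and K. Kim, Dynamics of rational surface automorphisms: linear fractional recurrences, J. Geom. Anal. 19 (2009), 553–583. arXiv:math/0611297.

[CDX] S. Cantat, J. Déserti and J. Xie, Three chapters on Cremona groups, arXiv:2007.13841.

[D] J. Diller, Cremona transformations, surface automorphisms, and plane cubics, Michigan Math. J. 60 (2011), 409–440.

[H] R. Halburd, Elementary exact calculations of degree growth and entropy for discrete equations, Proc. Roy. Soc. A 473 (2017).

[L] J. Lesieutre, Tri-Coble surfaces and their automorphisms, arXiv:2003.01799.

[M] C. McMullen, Dynamics on blowups of the projective plane, Publ. Math. IHÉS 105 (2007), 49–89.

[Mi] C. Miranda, Un'osservazione su un teorema di Brouwer, Boll. Un. Mat. Ital. (2) 3 (1940), 5–7.

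[T] Tan Lei, Similarity between the Mandelbrot set and Julia sets, Comm. Math. Phys. 134 (1990), 587–617.

[U] T. Uehara, Rational surface automorphisms with positive entropy, Ann. Inst. Fourier 66 (2016), 377–432.

[ZG] P. Zgliczyński and M. Gidea, Covering relations for multidimensional dynamical systems, J. Differential Equations 202 (2004), 32–58.
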